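\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ve}{\varepsilon}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\sn}{\mathscr{N}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\fo}{\mathcal{F}_1}
\newcommand{\ft}{\mathcal{F}_2}
\newcommand{\fvm}{\mathcal{F}(V,M)}
\newcommand{\fovm}{\mathcal{F}_1(V,M)}
\newcommand{\ftwm}{\mathcal{F}_2(W,M)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rigidity of range decreasing holomorphic maps]{Sharp rigidity of range decreasing holomorphic maps between generalized loop spaces}
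\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V, W$ be compact connected manifolds, $M$ a connected complex manifold, and $\fvm$ the complex manifold of maps $V \to M$ of class $\cf=C^\infty$, $C^{k,\alpha}$ or $W^{k,p}$. N. Zhang asked when a holomorphic map $f$ from a domain in $\fovm$ to $\ftwm$ satisfying $f(x)(W) \subset x(V)$ has to be the pullback by a map $W \to V$, and proved this under a total reality hypothesis that requires $\dim_\br V \le \dim_\bc M$. We show that it holds on every domain if and only if $\dim_\br V<2\dim_\bc M$, except for $\fo=C^{0,\alpha}$, $0<\alpha<1$, where the exact condition is $\dim_\br V \le 2\alpha \dim_\bc M$. In all dimensions, it holds on each domain containing a smooth map with nowhere dense range. It holds on a component of $\fovm$ if and only if the component contains a map that is not surjective.
\end{abstract}

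\maketitle

\section{Introduction}\label{intro}

Let $V$ and $W$ be compact connected $C^\infty$ manifolds, which may have boundary, and let $M$ be a connected complex manifold. Throughout the paper
$$l=\dim_\br V \ge 1, \qquad m=\dim_\bc M \ge 1,$$
while $W$ may be a point. The symbols $\cf, \fo, \ft$ stand for any of the classes $C^\infty$, $C^{k,\alpha}$ ($k \ge 0$, $0 \le \alpha \le 1$, $C^{k,0}=C^k$) and $W^{k,p}$ ($k \ge 1$, $1 \le p<\infty$). In the Sobolev case we require that $kp$ exceed the dimension of the source, or that $p=1$ and $k$ equal this dimension. The $\cf$ maps $V \to M$ form a complex Banach or Fr\'echet manifold $\fvm$, a generalized loop space of $M$ (see \cite{l04, ls}). The evaluations $E_v(x)=x(v)$, $v \in V$, are holomorphic maps $\fvm \to M$.

Let $\Omega \subset \fovm$ be a domain, that is, a nonempty connected open set. Following Zhang \cite{z23}, we call $f: \Omega \to \ftwm$ \emph{range decreasing} if
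$$f(x)(W) \subset x(V) \quad \text{for all } x \in \Omega,$$
and a \emph{pullback operator} if $f(x)=x \circ \phi$ for a fixed map $\phi: W \to V$. Pullback operators are range decreasing and holomorphic. Statements in the opposite direction are a tool for classifying holomorphic maps between loop spaces; they led to the computation of the automorphism groups of loop spaces of $\bp^n$ in \cite{z17, z23}. Let us call $\Omega$ \emph{rigid} if every range decreasing holomorphic map $\Omega \to \ftwm$ is a pullback operator. This property does not depend on $W$ or $\ft$ (see Subsection \ref{stable}). We study \cite[Question 2]{z23} in the following form.

\begin{question}
Which domains $\Omega \subset \fovm$ are rigid?
\end{question}

The principal earlier result is \cite[Theorem 1.3]{z23}. It excludes the classes $\fo=C^{0,\alpha}$, $0<\alpha \le 1$. It states that a range decreasing holomorphic map $f$ is a pullback operator if some sufficiently regular $y \in \Omega$ is a totally real embedding on a connected open set $V_1 \subset V$, and $y(V_1)$ meets $f(y)(W)$ but not $y(V \setminus V_1)$. Such a $y$ can exist only when $l \le m$. For the same classes, \cite[Corollary 1.4]{z23} deduces that a domain containing a sufficiently regular map is rigid when $m \ge [3l/2]$. The companion problem for group homomorphisms, also treated in \cite{z23}, was taken further by Zhang and Liu \cite{zl}, who characterize range decreasing homomorphisms on entire mapping groups. We know of no later progress on the holomorphic problem.

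Our first theorem removes the total reality hypothesis and gives the exact range of dimensions for each smoothness class.

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] Every domain in $\fovm$ is rigid.
\item[(b)] The maps with nowhere dense range are dense in $\fovm$.
\item[(c)] $l<2m$; and if $\fo=C^{0,\alpha}$ with $0<\alpha<1$, then also $l \le 2m\alpha$.
\end{itemize}
\end{thm}

The hypotheses of \cite[Theorem 1.3 and Corollary 1.4]{z23} imply (c), so both results are contained in Theorem \ref{main}. The bound $m \ge [3l/2]$ is replaced by the optimal bound $m>l/2$. Note that the borderline $l=2m\alpha$ is rigid for $\alpha<1$ but not for $\alpha=1$.

When (c) fails, rigidity depends on the domain, and a single element of $\Omega$ can force it. The next theorem has no restriction on $l$, $m$ or $\fo$.

\begin{thm}\label{one}
Let $y: V \to M$ be a $C^\infty$ map.
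\begin{itemize}
\item[(a)] Let $\Omega \subset \fovm$ be a domain containing $y$, let $f: \Omega \to \ftwm$ be range decreasing and holomorphic, and let $w \in W$. If $f(y)(w)$ is not in the closure of the interior of $y(V)$, then $E_w \circ f=E_v|_\Omega$ for some $v \in V$.
\item[(b)] All domains in $\fovm$ containing $y$ are rigid if and only if $y(V)$ is nowhere dense in $M$.
\end{itemize}
\end{thm}

In particular, every domain containing a constant map is rigid. For $M=\bc$ the range of $x$ is its spectrum in the algebra $\fo(V,\bc)$, so this is a local nonlinear version, for these algebras, of the Gleason--Kahane--\.Zelazko theorem \cite{gl, kz}. Theorem \ref{one} is sharp in two respects. The closure of the interior cannot be replaced by the interior (Example \ref{fold}), and for $\fo=C^{0,1}$ the smoothness of $y$ cannot be dropped (Example \ref{cross}). We do not determine for which of the other classes it can be dropped.

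For components the answer is purely topological.

\begin{cor}\label{comp}
A connected component of $\fovm$ is rigid if and only if it contains a map that is not surjective. In particular, all components are rigid if $M$ is not compact.
\end{cor}

For large $l$, two instances were found in \cite{z23}: the component of the constants in $\fo(V,\bp^n)$ is rigid, and the components of nonzero degree in $C^\infty(S^2,\bp^1)$ are not.

The remaining sections are arranged as follows. Section \ref{bg} fixes notation for charts and reduces the problem to maps $f: \Omega \to M$.

In Section \ref{diff} we show that if $x(V)$ is nowhere dense near $f(x)$, then $d_xf$ annihilates all multiples of $x-f(x)$. The range of $x$ may contain holomorphic curves, which is the obstacle that total reality avoids in \cite{z23}. We overcome it by deforming the range with the maps $z \mapsto z+A\bar z$, which depend holomorphically on the matrix $A$. It follows that $f$ is an evaluation as soon as such $x$ form a set of uniqueness for holomorphic functions (Theorem \ref{crit}).

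In Section \ref{uniq} we verify this uniqueness property near a smooth map with nowhere dense range (Theorem \ref{unique}). Section \ref{holder} determines when a H\"older map can be perturbed so as to omit a given value (Theorem \ref{zero}). Section \ref{proofs} contains the proofs of the results stated above and the two examples.

\section{Background}\label{bg}

\subsection{Charts and holomorphic functions}\label{charts}

We use freely that $\cf(V,\bc)$ is a topological algebra with continuous inclusions $C^\infty \subset \cf \subset C$, and that composition on the left with a $C^\infty$ map is a $C^\infty$ operation on $\cf$ maps (see \cite[Subsection 2.1]{z23}).

Let $y \in \fvm$ and let $\ce=\cf(y^\ast TM)$ be the space of $\cf$ sections of $y^\ast TM$. By \cite[Subsection 1.1]{ls}, a holomorphic chart at $y$ with values in $\ce$ is given by
$$\varphi_y(x)(v)=F(x(v),y(v)).$$
Here $F$ is a diffeomorphism from a neighborhood of the diagonal in $M \times M$ onto a neighborhood of the zero section in $TM$, $F(z,z)=0$, and $F(\cdot,z)$ maps a neighborhood of $z$ biholomorphically onto a neighborhood of $0 \in T_zM$. Given $q \in y(V)$, one can choose $F$ and holomorphic coordinates centered at $q$ so that
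\begin{equation}\label{flat}
F(z',z)=z'-z \quad \text{for } z, z' \text{ near } q
\end{equation}
(see \cite[Lemma 3.4]{z23} and its proof). We write $x_\sigma=\varphi_y^{-1}(\sigma)$. The point $x_\sigma(v)$ depends only on $\sigma(v)$, so the differential of $\varphi_y$ preserves supports. The open ball of radius $r$ about $0 \in \bc^m$ is denoted by $\bb_r$.

We use the identity theorem and the Cauchy estimates in infinite dimensions as in \cite{d}. A holomorphic function $g$ defined near $\sigma \in \ce$ is locally bounded. Hence there are a continuous seminorm $\|\cdot\|$ on $\ce$ and a neighborhood of $\sigma$, \emph{both independent of $n$}, such that for $\tau$ in this neighborhood
\begin{equation}\label{cauchy}
|d^n_\tau g(h_1,\dots,h_n)| \le C_n \|h_1\| \cdots \|h_n\|, \qquad n=1,2,\dots
\end{equation}

A subset $\cs \subset \fvm$ is a \emph{set of uniqueness at $y$} if, for every domain $O \ni y$, the only holomorphic function on $O$ vanishing on $\cs \cap O$ is zero. A dense set has this property at every point. For an open set $U \subset M$ put
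$$\sn(U)=\{x \in \fvm: x(V) \cap U \text{ has empty interior}\}.$$

\subsection{Evaluations and stable values}\label{stable}

A map $f: \Omega \to \ftwm$ is a pullback operator exactly when each $E_w \circ f$, $w \in W$, is the restriction of an evaluation $E_{\phi(w)}$. In this case $x \mapsto x \circ \phi$ is defined and holomorphic on all of $\fovm$, by \cite[Proposition 2.1]{z23}. Moreover, $M$ is embedded in $\ftwm$ as the submanifold of constants. So $\Omega$ is rigid if and only if every holomorphic map $f: \Omega \to M$ with $f(x) \in x(V)$ for all $x$ is an evaluation.

Borrowing a term from dimension theory \cite{hw}, we call $q \in M$ a \emph{stable value} of $y \in \fvm$ if $q \in x(V)$ for all $x$ in some domain containing $y$. Such a domain is not rigid, since the constant map $f \equiv q$ is range decreasing and is not an evaluation.

If a $C^\infty$ map $y$ is a submersion at an interior point $v$, then $y(v)$ is a stable value. Indeed, $y$ has a continuous right inverse $s$ on a closed coordinate ball about $y(v)=0$. For $x$ uniformly close to $y$, the map $z \mapsto z-x(s(z))$ sends this ball into itself. It therefore has a fixed point $z$, and $x(s(z))=0$.

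\section{Nowhere dense ranges and the differential of $f$}\label{diff}

This section is devoted to the following criterion.

\begin{thm}\label{crit}
Let $\Omega \subset \fvm$ be a domain, $f: \Omega \to M$ a range decreasing holomorphic map, $y \in \Omega$, and $U$ an open neighborhood of $f(y)$. If $\sn(U)$ is a set of uniqueness at $y$, then $f=E_v|_\Omega$ for some $v \in V$.
\end{thm}

For a complex $m \times m$ matrix $A$ of operator norm less than $1$, let
$$\Phi_A(z)=z+A\bar z, \qquad z \in \bc^m.$$
This is a real linear automorphism of $\bc^m$.

\begin{lemma}\label{key}
Let $X \subset \bc^m$ have empty interior. Let $\ca=\{A: \|A\|<\ve\}$ with $0<\ve \le 1$, let $\Delta \subset \bc$ be a disc, and let $c: \ca \times \Delta \to \bc^m$ be a holomorphic map such that $c(A,\lambda) \in \Phi_A(X)$ for all $(A,\lambda)$. Then $c$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
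The map $p(A,\lambda)=\Phi_A^{-1}(c(A,\lambda))$ is $C^\infty$ and takes values in $X$. Differentiating $c=p+A\bar p$ gives
\begin{equation}\label{dp}
\Phi_A\big(dp(\dot A,\dot\lambda)\big)=dc(\dot A,\dot\lambda)-\dot A\bar p.
\end{equation}
The right hand side is complex linear in $(\dot A,\dot\lambda)$. So at each point $\Phi_A$ maps the image of $dp$ onto a complex subspace of $\bc^m$. In particular the maximal rank of $dp$ is an even number $2r$. By the constant rank theorem, there is a nonempty open set $O \subset \ca \times \Delta$ on which $p$ is a submersion onto a submanifold $Y \subset X$ of real dimension $2r$. Since $X$ has empty interior, $r<m$.

Fix $z \in Y$, and put
$$T=T_zY, \qquad \Gamma=\{A \in \ca: \Phi_A(T) \text{ is a complex subspace}\}.$$
The fiber $O \cap p^{-1}(z)$ is a submanifold of real codimension $2r$, and it lies in $\Gamma \times \Delta$.

We claim that $\Gamma$ is a submanifold of real codimension $2r(m-r)$. The Grassmannian of real $2r$-planes in $\bc^m$ has dimension $4r(m-r)$, and the complex $r$-planes form a submanifold of it of real dimension $2r(m-r)$. The map $(G,A) \mapsto G\Phi_A$ is a diffeomorphism of $GL(m,\bc) \times \ca$ onto an open subset of $GL(2m,\br)$. Hence $(G,A) \mapsto G\Phi_A(T)$ is a submersion into the real Grassmannian. As $GL(m,\bc)$ preserves the submanifold of complex planes, the map $A \mapsto \Phi_A(T)$ is transverse to this submanifold. The claim follows.

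Since $2r(m-r) \ge 2r$, the tangent space of the fiber at any of its points must be the whole tangent space of $\Gamma \times \Delta$. It therefore contains the vectors $(0,\dot\lambda)$. As $z$ was arbitrary, $dp(0,\dot\lambda)=0$ on $O$. By (\ref{dp}), $\partial c/\partial\lambda=0$ on $O$, and hence on $\ca \times \Delta$.
\end{proof}

In the next proof we multiply $x-f(x)$ by a holomorphic family of invertible matrices. This plays the role of the family $\exp(\lambda a)$ in \cite{gl, kz}. The partition of unity argument in step (ii) is like that of \cite[Proposition 5.1]{z23}.

\begin{proof}[Proof of Theorem \ref{crit}]
Take coordinates centered at $f(y) \in y(V)$ as in (\ref{flat}), scaled so that (\ref{flat}) holds on a coordinate ball $\bb_4 \subset U$. Over $y^{-1}(\bb_3)$ we regard elements of $\ce$ as $\bc^m$-valued functions. Choose a convex open neighborhood $D$ of $0 \in \ce$ such that for all $\sigma \in D$ we have $x_\sigma \in \Omega$, $|\sigma|<1$ on $y^{-1}(\bb_3)$, and
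\begin{equation}\label{D}
g(\sigma):=f(x_\sigma) \in \bb_1, \qquad x_\sigma^{-1}(\bb_1) \subset y^{-1}(\bb_2).
\end{equation}
On $y^{-1}(\bb_3)$ we then have $x_\sigma=y+\sigma \in \bb_4$. Let $\chi \in C^\infty(V,[0,1])$ be equal to $1$ on $y^{-1}(\overline{\bb}_2)$ and supported in $y^{-1}(\bb_3)$. Products with $\chi$ are extended by zero. Define holomorphic maps $a_0,\dots,a_m: D \to \cf(V,\bc)$ by
$$a_0(\sigma)=1-\chi, \qquad a_j(\sigma)=\chi \cdot (x_\sigma-g(\sigma))^j, \quad j=1,\dots,m,$$
where the superscript denotes the $j$th coordinate.

(i) We first show that
\begin{equation}\label{ideal}
d_\sigma g\big(a_j(\sigma)h\big)=0, \qquad \sigma \in D, \quad h \in \ce, \quad j=0,\dots,m.
\end{equation}
Fix $h$ and $j$. The left hand side is holomorphic in $\sigma$, so by the uniqueness hypothesis we may assume that $x=x_\sigma \in \sn(U)$. Then $X=x(V) \cap \bb_4$ has empty interior. For $c \in \bc^m$ put
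$$b(A,c)=\begin{cases} 1-\chi, & j=0,\\ \chi \cdot (\Phi_A(x)-c)^j, & j \ge 1,\end{cases}$$
$$\tau(A,\lambda,c)=\sigma+\chi A\bar x+\lambda\, b(A,c)h \in \ce.$$
The map $\tau$ is holomorphic in $(A,\lambda,c)$, and $\tau(0,0,c)=\sigma$ for all $c$. By the implicit function theorem in finite dimensions, the equation
\begin{equation}\label{fixed}
c=g(\tau(A,\lambda,c))
\end{equation}
has a holomorphic solution $c=c(A,\lambda)$ near $(0,0)$ with $c(0,0)=g(\sigma)$.

Since $f$ is range decreasing, for each small $(A,\lambda)$ there is a $v \in V$ with $x_\tau(v)=c$. By (\ref{D}), $y(v) \in \bb_2$, so $\chi(v)=1$. In terms of $u=\Phi_A(x(v))-c$, the equation $x_\tau(v)=c$ reads $u=0$ if $j=0$, and
$$u+\lambda u^j h(v)=0$$
if $j \ge 1$. As $h$ is bounded on $y^{-1}(\overline{\bb}_2)$, we get $u=0$ in both cases, provided that $\lambda$ stays in a small fixed disc. Thus $c(A,\lambda) \in \Phi_A(X)$. Lemma \ref{key} gives $c(0,\lambda)=g(\sigma)$, and (\ref{fixed}) with $A=0$ becomes
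$$g\big(\sigma+\lambda a_j(\sigma)h\big)=g(\sigma).$$
This proves (\ref{ideal}).

(ii) Suppose that $f$ is not an evaluation, and let $v \in V$. By the identity theorem there is a $\sigma_0 \in D$ with $x_{\sigma_0}(v) \ne g(\sigma_0)$. Then $a_j(\sigma_0)(v) \ne 0$ for some $j$. So $v$ has a neighborhood $V_v$ on which $a_j(\sigma)$ has no zeros, for all $\sigma$ near $\sigma_0$. If $h \in \ce$ is supported in $V_v$, then $h/a_j(\sigma) \in \ce$ for these $\sigma$, and (\ref{ideal}) gives $d_\sigma g(h)=0$. By the identity theorem, $d_\sigma g(h)=0$ for all $\sigma \in D$.

A partition of unity subordinate to $\{V_v\}$ now shows that $dg=0$. Hence $g \equiv 0$, and $0 \in x_\sigma(V)$ for all $\sigma \in D$. On the other hand, the uniqueness hypothesis provides a $\sigma \in D$ with $x_\sigma \in \sn(U)$. Choose $c \in \bb_1 \setminus x_\sigma(V)$ so small that $\sigma-\chi c \in D$. By (\ref{D}), a zero $v$ of $x_{\sigma-\chi c}$ would satisfy $\chi(v)=1$ and thus $x_\sigma(v)=c$. So $x_{\sigma-\chi c}$ omits $0$, a contradiction.
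\end{proof}

\section{Sets of uniqueness}\label{uniq}

When $l \ge 2m$, the maps with nowhere dense range are not dense. The following theorem is the substitute for density.

\begin{thm}\label{unique}
Let $U, U_0 \subset M$ be open with $\overline U \subset U_0$, and let $y \in \sn(U_0)$ be of class $C^\infty$. Then $\sn(U) \subset \fvm$ is a set of uniqueness at $y$.
\end{thm}

On a dense open subset of $V$ we use the classical argument showing that a real hypersurface is a set of uniqueness. The remaining points of $V$ are reached by reparametrizing $y$ and applying the next lemma.

\begin{lemma}\label{moving}
Let $Z \subset \br^l$ be closed with empty interior, $O \subset \br^l$ open, and $T_t$, $t \in O$, compactly supported distributions on $\br^l$ with $\supp T_t \subset Z-t$. Assume that $t \mapsto T_t(\theta)$ is $C^\infty$ for each $\theta \in C^\infty(\br^l)$, and that there are an integer $k$ and a compact set $K$ such that for every multi-index $\beta$
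\begin{equation}\label{order}
|\partial_t^\beta T_t(\theta)| \le C_\beta \|\theta\|_{C^k(K)}, \qquad t \in O, \quad \theta \in C^\infty(\br^l).
\end{equation}
Then $T_t=0$ for all $t \in O$.
\end{lemma}

\begin{proof}
For each $\theta$ the function $t \mapsto T_t(\theta(\cdot+t))$ is continuous. Given $\rho \in C_c^\infty(O)$, put
$$S(\theta)=\int \rho(t)\, T_t\big(\theta(\cdot+t)\big)\,dt.$$
This is a compactly supported distribution with support in $Z$. With $e_\xi(u)=e^{-i\xi \cdot u}$, its Fourier transform is
$$\widehat S(\xi)=\int e^{-i\xi \cdot t}\rho(t)\,T_t(e_\xi)\,dt.$$
Integration by parts and (\ref{order}) give $\widehat S(\xi)=O(|\xi|^{k-N})$ as $|\xi| \to \infty$, for every $N$. So $S$ is a continuous function. It vanishes on the dense set $\br^l \setminus Z$, hence $S=0$. As $\rho$ was arbitrary, $T_t(\theta(\cdot+t))=0$ for all $t$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
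Let $g$ be a holomorphic function on a convex open neighborhood $D$ of $0 \in \ce=\cf(y^\ast TM)$ such that $g(\sigma)=0$ whenever $x_\sigma \in \sn(U)$. It suffices to show that $g$ and all its derivatives vanish at $0$.

Call a nonempty open set $P \subset V$ a patch if $y(P)$ lies in a set $\Sigma$ that is either $M \setminus \overline U$ or an embedded $C^\infty$ real hypersurface of $M$. Every nonempty open subset of $V$ contains a patch. This is clear if it meets $y^{-1}(M \setminus \overline U)$. Otherwise $y$ maps it into $U_0$, so $dy$ has rank less than $2m$ on it, and we apply the constant rank theorem at an interior point where this rank is maximal. Choose a maximal family $\{P_i\}$ of pairwise disjoint patches, with corresponding sets $\Sigma_i$. Then $V'=\bigcup P_i$ is open and dense.

Let $\Psi$ be the set of $C^\infty$ immersions $\psi: V \to V$ such that $y \circ \psi=x_{\sigma(\psi)}$ for some $\sigma(\psi) \in D$. For $\psi \in \Psi$ the set $\psi^{-1}(V')$ is open and dense. Put
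$$\ce_\psi=\{h \in \ce: \supp h \subset \psi^{-1}(V')\}.$$
Fix $n \ge 0$. We prove the following statement by induction on $j=0,\dots,n$:
\begin{itemize}
\item[$(\ast_j)$] $d^n_{\sigma(\psi)}g(h_1,\dots,h_n)=0$ whenever $\psi \in \Psi$, $h_1,\dots,h_j \in \ce$ and $h_{j+1},\dots,h_n \in \ce_\psi$.
\end{itemize}
The theorem follows from $(\ast_n)$ with $\psi=\mathrm{id}$.

(i) To prove $(\ast_0)$, fix $\psi$, write $P_i'=\psi^{-1}(P_i)$, and let
$$\cs=\{\tau \in D: \tau-\sigma(\psi) \in \ce_\psi, \ x_\tau(P_i') \subset \Sigma_i \text{ for all } i\}.$$
This set contains $\sigma(\psi)$. For $\tau \in \cs$, the support of $\tau-\sigma(\psi)$ is a finite union of compact subsets of the disjoint open sets $P_i'$. So $x_\tau(V)$ lies in the union of $y(V)$ and finitely many compact subsets of the $\Sigma_i$. Hence $x_\tau \in \sn(U)$, and $g$ vanishes on $\cs$.

It is therefore enough to show the following: if a holomorphic function $\tilde g$ on $D$ vanishes on $\cs$, then so does $\tau \mapsto d_\tau\tilde g(h)$, for each $h \in \ce_\psi$. Fix $\tau \in \cs$. We may assume that $h$ is supported in a single $P_i'$. If $\Sigma_i=M \setminus \overline U$, then $\tau+th \in \cs$ for small $t$, and we are done.

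Now let $\Sigma_i$ be a hypersurface. Under the chart, $h$ corresponds to a section $\xi \in \cf(x_\tau^\ast TM)$ with the same support. Using a Hermitian metric on $M$, write $\xi=\xi'+\xi''$ with $\xi'$ tangent and $\xi''$ normal to $\Sigma_i$. Both $\xi'$ and $\sqrt{-1}\,\xi''$ are $\cf$ sections tangent to $\Sigma_i$. Since $d_\tau\tilde g$ is complex linear, we may assume that $\xi$ itself is tangent to $\Sigma_i$. Let $\Pi$ be a $C^\infty$ retraction of a neighborhood of $\Sigma_i$ onto $\Sigma_i$. For small real $t$ define $\tau_t$ by
$$x_{\tau_t}=\Pi \circ x_{\tau+th} \ \text{ on } P_i', \qquad x_{\tau_t}=x_\tau \ \text{ on } V \setminus \supp h.$$
The two formulas agree on the overlap. They define a $C^\infty$ curve in $\ce$ that lies in $\cs$ and passes through $\tau$ with velocity $h$. Thus $d_\tau\tilde g(h)=0$.

(ii) Assume $(\ast_{j-1})$, and let $\psi, h_1,\dots,h_n$ be as in $(\ast_j)$. By a partition of unity we may assume that $h_j$ is supported in a coordinate neighborhood $H \subset V$, identified with $\br^l$ or with the half space $\{u_l \ge 0\}$. Take a $C^\infty$ function $\eta \ge 0$ with compact support in $H$ that equals $1$ on $\supp h_j$. For $t$ in
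$$O=\{t \in \br^l: |t|<\ve, \ t_l>0\}$$
define $\psi_t(u)=u+\eta(u)t$ on $H$, and $\psi_t=\mathrm{id}$ outside $H$. If $\ve$ is small, then $\psi \circ \psi_t \in \Psi$ and $h_{j+1},\dots,h_n \in \ce_{\psi \circ \psi_t}$. Put $\sigma_t=\sigma(\psi \circ \psi_t)$ and
$$T_t(\theta)=d^n_{\sigma_t}g(h_1,\dots,h_{j-1},\theta h_j,h_{j+1},\dots,h_n), \qquad \theta \in C^\infty(\br^l).$$

Because $y$ is $C^\infty$, the map $t \mapsto \sigma_t \in \ce$ is $C^\infty$, each of its derivatives is bounded, and $\sigma_t \to \sigma(\psi)$ as $t \to 0$. By the chain rule, $\partial_t^\beta T_t(\theta)$ is a finite sum of terms
$$d^{n+s}_{\sigma_t}g\big(h_1,\dots,\theta h_j,\dots,h_n,\partial_t^{\beta_1}\sigma_t,\dots,\partial_t^{\beta_s}\sigma_t\big).$$
For small $\ve$, (\ref{cauchy}) bounds this sum by $C_\beta\|\theta h_j\|$, with a seminorm that does not depend on $\beta$. As $\theta \mapsto \theta h_j$ is continuous from $C^\infty(\br^l)$ to $\ce$, we obtain (\ref{order}).

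The set $Z=H \setminus \psi^{-1}(V')$ is closed in $\br^l$ and has empty interior. If $\supp\theta$ is disjoint from $Z-t$, then $\theta h_j \in \ce_{\psi \circ \psi_t}$, and $T_t(\theta)=0$ by $(\ast_{j-1})$. So $\supp T_t \subset Z-t$, and Lemma \ref{moving} gives $T_t=0$. Taking $\theta=1$ and letting $t \to 0$, we obtain $(\ast_j)$.
\end{proof}

\section{Stable values of H\"older maps}\label{holder}

The H\"older threshold in Theorem \ref{main} comes from the following result.

\begin{thm}\label{zero}
Let $0<\alpha<1$ and $n \ge 1$. The maps without zeros are dense in $C^{0,\alpha}(V,\br^n)$ if and only if $l \le n\alpha$.
\end{thm}

For $l<n\alpha$ every range has measure zero and density is immediate. The substantial case is $l=n\alpha$, where space filling maps exist. For $l>n\alpha$ we use a construction by successive approximation, in the spirit of the Peano curves of Salem and Zygmund \cite{sz} and of the blenders of Bonatti and D\'iaz \cite{bd}.

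\begin{proof}
Fix a Riemannian metric on $V$, with distance $\dist$ and volume $\mu$. Let $\varrho=\dist^\alpha$, and let $V(v,r)$ be the closed ball of radius $r$ about $v$ in the metric $\varrho$. We take $\|u\|$ to be the sum of $\sup|u|$ and the Lipschitz constant of $u$ with respect to $\varrho$. Closed balls in $\br^n$ are denoted by $B(q,\delta)$.

(i) Let $l \le n\alpha$. Then $\mu(V(v,r)) \ge c_0r^n$ for $r \le 1$, with $c_0>0$. Suppose, to get a contradiction, that there are $x \in C^{0,\alpha}(V,\br^n)$ and $\ve>0$ such that
\begin{equation}\label{robust}
x-u \text{ has a zero whenever } \|u\|<3\ve.
\end{equation}
Let $L>0$ be a Lipschitz constant of $x$ with respect to $\varrho$.

By Lebesgue's differentiation theorem for the measure $x_\ast\mu$, for almost every $q \in \br^n$ the sets $A_\delta=x^{-1}(B(q,\delta))$ satisfy $\mu(A_\delta)=O(\delta^n)$ as $\delta \to 0$. Fix such a $q$ with $|q|<\ve$. If some points of $A_\delta$ have mutual $\varrho$-distances at least $\delta$, then the balls of radius $\delta/3$ about them are disjoint and lie in $A_{(1+L)\delta}$. So there is an integer $N$ such that, for all small $\delta$,
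\begin{equation}\label{few}
A_\delta \text{ contains at most } N \text{ points at mutual $\varrho$-distances} \ge \delta.
\end{equation}
In particular $x^{-1}(q)=\{v_1,\dots,v_s\}$ with $s \le N$, and $s \ge 1$ by (\ref{robust}). Put $R=\max(1,N/\ve)$ and $C=(2N+3)R$. We claim that for some $i$
\begin{equation}\label{open}
B(q,\delta) \subset x\big(V(v_i,C\delta)\big) \quad \text{for all sufficiently small } \delta.
\end{equation}

If not, then for each $i$ there are arbitrarily small $\delta_i$ and points $q_i \in B(q,\delta_i)$ outside $x(V(v_i,C\delta_i))$. Take the $\delta_i<\ve$ so small that (\ref{few}) applies and the balls $V(v_i,C\delta_i)$ are disjoint. By (\ref{few}), one of the $N+1$ shells
$$\{v: 2jR\delta_i \le \varrho(v,v_i) \le (2j+1)R\delta_i\}, \qquad j=1,\dots,N+1,$$
is disjoint from $A_{\delta_i}$. Let $\eta_i: V \to [0,1]$ be the continuous function of $\varrho(\cdot,v_i)$ that equals $1$ on the inner side of this shell, equals $0$ on its outer side, and is affine on the shell. Its Lipschitz constant is at most $1/(R\delta_i)$. Hence
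$$u=q+\sum_{i=1}^s \eta_i \cdot (q_i-q)$$
satisfies $\|u\| \le |q|+\max\delta_i+N/R<3\ve$. Where all $\eta_i$ vanish we have $u=q \ne x$. Where $\eta_i=1$ we have $u=q_i \ne x$. Where $0<\eta_i<1$ we have $|u-q| \le \delta_i<|x-q|$. This contradicts (\ref{robust}) and proves the claim.

Denote by $v(q)$ a point $v_i$ satisfying (\ref{open}). We can choose a member $P$ of a fixed countable base of $V$ and a positive integer $K$ such that $P \cap x^{-1}(q)=\{v(q)\}$ and
$$B(q,\delta) \subset x\big(P \cap V(v(q),K\delta)\big), \qquad 0<\delta \le 1/K.$$
There are only countably many pairs $(P,K)$. So one pair serves all $q$ in a set $Q$ of positive outer measure, which we may take to have diameter at most $1/K$. For $q' \in Q$ the only preimage of $q'$ in $P$ is $v(q')$. Therefore
\begin{equation}\label{bilip}
L^{-1}|q-q'| \le \varrho\big(v(q),v(q')\big) \le K|q-q'|, \qquad q,q' \in Q.
\end{equation}

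Let $q_\ast$ be a density point of $\overline Q$, $e$ a unit vector and $j$ a positive integer. For sufficiently small $\delta$ there are $z_0,\dots,z_j \in Q$ with $|z_i-q_\ast-i\delta e|<\delta/4$. Then $|z_i-z_{i-1}| \le 2\delta$ and $|z_j-z_0| \ge j\delta/2$. By (\ref{bilip}) and the triangle inequality for $\dist$,
$$\Big(\frac{j\delta}{2L}\Big)^{1/\alpha} \le \dist\big(v(z_0),v(z_j)\big) \le j\,(2K\delta)^{1/\alpha}.$$
Thus $j^{1-\alpha} \le 4KL$ for every $j$, which is impossible because $\alpha<1$.

(ii) Let $l>n\alpha$. Take a cube $I=[0,1]^l$ in a chart of $V$, equipped with the maximum norm. For a positive integer $b$ put $r=1/(2b)$. Then $I$ contains $b^l$ cubes $s_i(I)$ of side $r$ at mutual distances at least $r$, where the $s_i$ are homotheties. The ball $B(0,1) \subset \br^n$ can be covered by $O(b^{n\alpha})$ balls of radius $r^\alpha/2$ centered in it. So for large $b$ there are points $a_i \in B(0,1)$, $1 \le i \le b^l$, with
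\begin{equation}\label{cover}
B(0,1) \subset \bigcup_i B(a_i,r^\alpha/2).
\end{equation}
For a sequence of indices $\omega=(\omega_1,\omega_2,\dots)$ set
$$w_j=s_{\omega_1} \circ \dots \circ s_{\omega_j}(0), \qquad y_j=\sum_{i=1}^j r^{\alpha(i-1)}a_{\omega_i},$$
with $w_0=0$ and $y_0=0$. Define $v_\omega=\lim w_j$ and $y(v_\omega)=\lim y_j$. If $\omega$ and $\omega'$ first differ at place $j$, then
$$|v_\omega-v_{\omega'}| \ge r^j, \qquad |y(v_\omega)-y(v_{\omega'})| \le \frac{2r^{\alpha(j-1)}}{1-r^\alpha}.$$
So $y$ is well defined and Lipschitz with respect to $\varrho$ on the Cantor set $\{v_\omega\}$. Real valued Lipschitz functions extend from any subset of a metric space, so $y$ extends to an element of $C^{0,\alpha}(V,\br^n)$.

If $\|u\|$ is small, then $|u| \le 1$ and $|u(v)-u(v')| \le \frac12 r^\alpha|v-v'|^\alpha$ on $I$. We choose $\omega$ recursively so that
\begin{equation}\label{rec}
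|u(w_j)-y_j| \le r^{\alpha j}.
\end{equation}
This holds for $j=0$. If it holds for $j$, then (\ref{cover}) provides $\omega_{j+1}$ with $|u(w_j)-y_{j+1}| \le \frac12 r^{\alpha(j+1)}$. Since $|w_{j+1}-w_j| \le r^j$, we get (\ref{rec}) for $j+1$. In the limit $u(v_\omega)=y(v_\omega)$. Hence every map near $y$ has a zero.
\end{proof}

\section{Range decreasing holomorphic maps}\label{proofs}

We now prove the results stated in Section \ref{intro}, and then show that Theorem \ref{one} is sharp.

\begin{proof}[Proof of Theorem \ref{main}]
(b) $\Rightarrow$ (a). The dense set $\sn(M)$ is a set of uniqueness at every point, so Theorem \ref{crit} applies with $U=M$.

(c) $\Rightarrow$ (b). If $\fo$ is $C^\infty$, $C^0$ or $W^{k,p}$, then the $C^\infty$ maps are dense in $\fovm$. If $\fo=C^{k,\alpha}$ with $k+\alpha \ge 1$, then all elements of $\fovm$ are Lipschitz. Since $l<2m$, the range of a Lipschitz map is a compact set of measure zero, and (b) follows in these cases.

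It remains to treat $\fo=C^{0,\alpha}$ with $0<\alpha<1$ and $l \le 2m\alpha$. Let $q \in M$ and $x \in \fovm$. Take a coordinate ball $\bb_4$ centered at $q$, and $\chi \in C^\infty(V,[0,1])$ equal to $1$ on $x^{-1}(\overline{\bb}_2)$ and supported in $x^{-1}(\bb_3)$. By Theorem \ref{zero} there are arbitrarily small $u \in C^{0,\alpha}(V,\bc^m)$ such that $\chi x-u$ has no zeros. Then $x-\chi u$, understood to be $x$ outside $\supp\chi$, is close to $x$ and omits $q$. So the maps omitting $q$ form a dense open set. By Baire's theorem, the maps omitting a given countable dense subset of $M$ are dense. Their ranges are nowhere dense.

(a) $\Rightarrow$ (c). By Subsection \ref{stable}, it suffices to find a map with a stable value when (c) fails. If $l \ge 2m$, take a $C^\infty$ map that is a submersion at an interior point. If $\fo=C^{0,\alpha}$, $0<\alpha<1$ and $l>2m\alpha$, then Theorem \ref{zero} gives a map $V \to \bc^m$ with stable value $0$. After scaling, it takes values in a coordinate ball of $M$.
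\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
(a) Let $U_0$ be the complement of the closure of the interior of $y(V)$. Then $y \in \sn(U_0)$. Choose an open neighborhood $U$ of $f(y)(w)$ with $\overline U \subset U_0$. By Theorem \ref{unique}, we can apply Theorem \ref{crit} to $E_w \circ f$.

(b) If $y(V)$ is nowhere dense, then (a) applies to every $w$. Otherwise, by Sard's theorem, $y$ is a submersion at some point, and hence at some interior point. So $y$ has a stable value and lies in a domain that is not rigid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
If all maps in a component $\Omega$ are surjective, then the constant maps $\Omega \to M$ are range decreasing, and $\Omega$ is not rigid.

Conversely, let $x \in \Omega$ omit a point $q$. By a theorem of Whitehead \cite[Lemma 2.1]{wh}, a connected noncompact smooth $n$-manifold has the homotopy type of a simplicial complex of dimension less than $n$. We apply this to $M \setminus \{q\}$. As $V$ is compact, $x$ is homotopic to a composition of continuous maps $a: V \to P$ and $b: P \to M$, where $P$ is a finite simplicial complex of dimension less than $2m$.

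Realize $P$ as a subcomplex of the standard simplex in $\br^N$, and write $a=(a_1,\dots,a_N)$. Let $\tilde a=(\tilde a_1,\dots,\tilde a_N)$ be a $C^\infty$ partition of unity subordinate to the sets $\{a_i>0\}$. Then $\tilde a(v)$ lies in the smallest simplex containing $a(v)$, so $\tilde a$ maps $V$ into $P$ and is homotopic to $a$. Since $P$ is a neighborhood retract, $b$ is homotopic to the restriction of a $C^\infty$ map $\tilde b$ defined near $P$ in $\br^N$. The $C^\infty$ map $y=\tilde b \circ \tilde a$ is homotopic to $x$, and its range lies in the null set $\tilde b(P)$.

Homotopic $\fo$ maps lie in the same component of $\fovm$. Indeed, $C^\infty$ maps are dense in $C(V,M)$, and uniformly close $\fo$ maps are joined in $\fovm$ by geodesic interpolation. So $y \in \Omega$, and $\Omega$ is rigid by Theorem \ref{one}(b).
\end{proof}

In the two examples below $M=\bc$ and $W$ is a point. Both use the Poincar\'e--Miranda theorem: a continuous complex function on a rectangle has a zero if its real part has opposite signs on one pair of opposite sides and its imaginary part has opposite signs on the other pair.

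\begin{example}\label{fold}
Let $V$ be the closed unit disc in the $(s,t)$-plane, $\fo=C^\infty$, and
$$y(s,t)=s^2+it, \qquad f(x)=x(0)-\tfrac18\big(\partial_sx(0)\big)^2.$$
Then $f$ is holomorphic and is not an evaluation on any domain, while $f(y)=0$ is not an interior point of $y(V)$. We show that $f$ is range decreasing near $y$.

Let $\|x-y\|_{C^2}<\ve$ and write $\partial_sx(0)=\rho\beta$ with $\rho \ge 0$ and $|\beta|=1$. If $\rho=0$, then $f(x)=x(0)$. If $\rho>0$, then Taylor's formula gives
$$\rho^{-2}\big(x(\rho S,\rho^2T)-f(x)\big)=S^2+\beta S+iT+\tfrac18\beta^2+O(\ve)$$
uniformly on the rectangle $-\frac12\operatorname{Re}\beta \le S \le 2$, $|T| \le 3$. The real part of the polynomial on the right equals $-\frac18$ for $S=-\frac12\operatorname{Re}\beta$ and exceeds $1$ for $S=2$. Its imaginary part is at least $\frac78$ for $T=3$ and at most $-\frac78$ for $T=-3$. So $f(x) \in x(V)$ if $\ve$ is small.
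\end{example}

\begin{example}\label{cross}
Let $V$ be the closed ball of radius $2$ in $\br \times \bc$ and $\fo=C^{0,1}$. The map
$$\gamma(a+ib)=\sgn(a)\max(|a|-|b|,0)+i\sgn(b)\max(|b|-|a|,0)$$
is a Lipschitz retraction of $\bc$ onto $\br \cup i\br$. So $y(s,\zeta)=\gamma(\zeta)$ is a Lipschitz map with nowhere dense range. Nevertheless the linear functional
$$f(x)=\tfrac12\big(x(0,0)+x(1,0)\big),$$
which is not an evaluation, is range decreasing near $y$.

To see this, let $x-y$ have Lipschitz constant at most $\frac14$, and put $z(s)=f(x)-x(s,0)$ for $0 \le s \le 1$. Then $|z| \le \frac18$ and $z(1)=-z(0)$. If $z$ has a zero, we are done. Otherwise its argument varies by at least $\pi$. So there are $\kappa \in \{\pm1,\pm i\}$ and a closed interval $J \subset [0,1]$ on which $z=\kappa|z|e^{i\theta}$, where $\theta$ is continuous, $|\theta| \le \pi/4$, and $\theta$ takes the two values $\pm\pi/4$ at the ends of $J$. For $(s,r) \in J \times [0,2]$ we have
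$$\left|\frac{x\big(s,r\kappa|z(s)|\big)-f(x)}{\kappa|z(s)|}-\big(r-e^{i\theta(s)}\big)\right| \le \frac r4.$$
The real part of the quotient is thus negative for $r=0$ and positive for $r=2$, and its imaginary part has opposite signs over the two ends of $J$. Hence $f(x) \in x(V)$.
\end{example}

\end{document}
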